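\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}
\title[Random orthogonal cuts]{Random Orthogonal Cuts:\\
Optimal Cumulant Repair and Fixed Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46G25, 60B11; Secondary 47B10, 60E05}
\keywords{cumulant, Hilbert tensor, random projection, spectral gap,
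Kac--Bernstein theorem, random recombination}

\begin{document}

\begin{abstract}
A random orthogonal projection assigns to each cumulant form a mixed
part, its defect. We find the optimal constant with which these defects
control a simultaneous correction. In every degree $r\ge3$ the spectral
gap is at least half of the gap seen on pure powers of vectors, and the
factor one half cannot be improved in any degree. Under Zhao's distance
bound the defects need not be integrable. For an arbitrary law of cuts,
a vector orthogonal to the common eigenspaces breaks into uniformly
short pieces. This gives a Liouville theorem for bounded forms and an
exact formula for the size of each correction. It also classifies the
laws on a separable Hilbert space that are fixed by random
recombination, with no hypothesis on moments or on the cuts.
\end{abstract}
\maketitle

\section{What single vectors decide about a family of cuts}
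A planar random vector whose coordinates are independent in two frames
at angle $\pi/4$ is Gaussian \cite{Kac}. Courtade replaced the two
frames by a random orthogonal projection $P$ of $\R^n$ \cite{Courtade},
and Zhao carried the problem to cumulants on a Hilbert space $H$
\cite{Zhao}. A cumulant of degree $r$ is a bounded $r$-linear form $u$.
The part $L_Pu$ that mixes $\ran P$ with $\ker P$ is its defect at the
cut $P$. How much of $u$ must be changed to remove all defects at once?

Let $B_P=\ran P\cup\ker P$, and let $B$ be the intersection of these
sets over the support of the law of $P$. Zhao's main theorem concerns
the distance bound
\begin{equation}\label{eq:distance}
 \dist(x,B)^2\le C\,\E\dist(x,B_P)^2\qquad(x\in H).
\end{equation}
For fixed $r\ge3$, it holds with some finite $C$ exactly when every
bounded symmetric form with $\E\|L_Pu\|_2^2<\infty$ can be freed of all
defects by subtracting a Hilbert tensor \cite[Theorem~3.6]{Zhao}. The
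cost is governed by a spectral gap $1-c_r$, which is an infimum over all
symmetric tensors. Testing only pure powers $x^{\otimes r}$ gives a
number $g_r$ that is read off from the lengths $\|Px\|$. Zhao obtained
$(4-2\sqrt2)g_3/3\le1-c_3\le g_3$, with a factor of about $0.39$
\cite[(3.5)]{Zhao}. We prove
\[
 \tfrac12\,g_r\le1-c_r\le g_r\qquad(r\ge3),
\]
and show that both constants are optimal in each degree
(Theorem~\ref{thm:optimal}). The corresponding repair estimate holds for
forms that need not be symmetric. Under \eqref{eq:distance} the defects
need only be finite with probability greater than $1-1/C$, and this
threshold is sharp. For $r\ge4$ the optimal repair constant in terms of
$C$ is $C$ itself. In degree three it is a larger multiple of $C$,
which we place between $(2+\sqrt2)/3$ and $4/3$ but do not determine
(Corollary~\ref{cor:distance}).

What survives when \eqref{eq:distance} fails? Repeated cutting still
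breaks every vector orthogonal to $B$ into pieces of vanishing maximal
length (Theorem~\ref{thm:fragment}). Averaging over the cuts therefore
sends each bounded form of degree at least three to its defect-free
part. The size of the correction has an exact spectral formula, and
square-integrable defects can always be made arbitrarily small
(Theorem~\ref{thm:liouville}).

The same fragmentation settles the equation
$X\stackrel d=PX_1+(I-P)X_2$ for independent copies $X_1,X_2$ of $X$.
Courtade solved it in $\R^n$ under a logarithmic moment
\cite[Theorem~1]{Courtade}. Zhao removed that moment and treated Hilbert
spaces that are uniformly cut outside the span of their
finite-dimensional reducing subspaces
\cite[Corollaries~3.3 and~3.10]{Zhao}. We remove the last hypothesis.
On every separable Hilbert space and for every law of $P$, the solutions
are the products of arbitrary laws on the common eigenspaces with a
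Gaussian whose covariance commutes with the cuts
(Theorem~\ref{thm:fixed}).

\section{Profiles and mixed coefficients}\label{sec:notation}
We keep the setting of \cite[Section~3]{Zhao}. The space $H$ is real and
separable, and $\xi$ is a Borel probability on its orthogonal
projections with the strong operator topology. A \emph{cut} is a point
of the support of $\xi$. The random cut $P$ has law $\xi$, and $Q=I-P$.
For a unit vector $x$ write $p_x=\|Px\|^2$ and $q_x=1-p_x$.

A \emph{profile} is a map $\chi$ from the cuts to $\{0,1\}$ such that
\[
 H_\chi=\{x:Px=\chi(P)x\text{ for every cut }P\}
\]
is nonzero. These spaces are mutually orthogonal, and
$B=\{0\}\cup\bigcup_\chi H_\chi$. Let $K=B^\perp$, and let $E_\chi,E_K$
be the projections onto $H_\chi,K$. They commute with the cuts. Put
$P_\chi=P$ if $\chi(P)=1$ and $P_\chi=Q$ otherwise. The function $\chi$
is continuous, being $\|Pe\|^2$ for a unit $e\in H_\chi$, and a closed
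set of full measure contains the support. Hence a vector that lies in
$B_P$ almost surely lies in $B$, and a vector fixed almost surely by
$P_\chi$ lies in $H_\chi$. We exclude the trivial case $B=H$.

Fix $r\ge3$. For a bounded $r$-linear form $u$, let $\|u\|$ be its
supremum on unit vectors. Let $\|u\|_2$ be its norm in the Hilbert tensor
power $H^{\otimes r}$, or $+\infty$ if it is not a Hilbert tensor. Write
$u\circ A$ for insertion of $A$ in every slot, and put
\[
 L_Pu=u-u\circ P-u\circ Q,\qquad
 Su=\E[u\circ P+u\circ Q],\qquad
 Du=\sum_\chi u\circ E_\chi .
\]
Cauchy--Schwarz in two slots shows that $S$ and $D$ are contractions for
$\|\cdot\|$. We have $SD=DS=D$ and $L_PD=DL_P=0$, so $(I-D)u$ is a
correction that removes every defect. On $H^{\otimes r}$ the maps $L_P$
and $D$ are orthogonal projections, $0\le S\le I$, and
$\E\|L_Pw\|_2^2=\langle(I-S)w,w\rangle$. The two gaps are
\begin{align*}
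 1-c_r&=\inf\{\E\|L_Pw\|_2^2:\ w\text{ symmetric},\ Dw=0,\ \|w\|_2=1\},\\
 g_r&=\inf_{\|x\|=1,\ x\notin B}
 \frac{\E\|L_Px^{\otimes r}\|_2^2}{\|(I-D)x^{\otimes r}\|_2^2}
 =\inf_{\|x\|=1,\ x\notin B}
 \frac{\E[1-p_x^r-q_x^r]}{1-\sum_\chi\|E_\chi x\|^{2r}} .
\end{align*}

Take independent cuts $P_1,P_2,\ldots$ of law $\xi$. A word
$a\in\{0,1\}^n$ chooses the branch $A_k=P_k$ or $A_k=I-P_k$ according as
$a_k$ is one or zero. With $W_a=A_n\cdots A_1$,
\begin{equation}\label{eq:words}
 \sum_{|a|=n}\|W_ax\|^2=\|x\|^2,\qquad
 S^nu=\E\sum_{|a|=n}u\circ W_a .
\end{equation}

\section{Can one branch keep its length?}
Products of independent, identically distributed projections converge
strongly; see Kwapie\'n and Mycielski \cite{KM} and the proof of
\cite[Theorem~3.25]{Zhao}. The first lemma is a quantitative form of the
martingale argument given there.

\begin{lemma}[Loss of length along independent projections]\label{lem:iid}
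Let $R_1,R_2,\ldots$ be independent, identically distributed orthogonal
projections. Put $M=\E R_1$ and $z_n=R_n\cdots R_1x$. Then
\begin{equation}\label{eq:loss}
 \|x-M^nx\|^2\le\|x\|^2-\|M^nx\|^2\le2\big(\|x\|^2-\E\|z_n\|^2\big).
\end{equation}
If $x\perp\ker(I-M)$, then $\E\|z_n\|^2\to0$.
\end{lemma}
\begin{proof}
The first inequality follows from $0\le M\le I$ and
$(1-t^n)^2\le1-t^{2n}$ on $[0,1]$. Put $z_0=x$. The vectors
$\zeta_k=z_k-Mz_{k-1}$ are martingale differences with
\[
 \E\|\zeta_k\|^2\le\E\|z_k-z_{k-1}\|^2=\E\|z_{k-1}\|^2-\E\|z_k\|^2 .
\]
Since $z_n=M^nx+\sum_{k\le n}M^{n-k}\zeta_k$, orthogonality gives
$\E\|z_n\|^2\le\|M^nx\|^2+\|x\|^2-\E\|z_n\|^2$. This is the second
inequality.

Each $R_k$ fixes $\ker(I-M)$ almost surely. If $x$ is orthogonal to this
space, so is $z_m$, and $M^nz_m\to0$ as $n\to\infty$. Conditioning at
time $m$ gives
$2\E\|z_{m+n}\|^2\le\E\|z_m\|^2+\E\|M^nz_m\|^2$. Let $n\to\infty$ and
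then $m\to\infty$. The decreasing limit $\ell$ of $\E\|z_n\|^2$
satisfies $2\ell\le\ell$.
\end{proof}

The longest of the $2^n$ pieces $W_ax$ is selected after the cuts are
seen, so the lemma does not apply to it. General products of projections
can indeed move a long way at little cost in length \cite{KP}. We show
that, with high probability, a piece that loses almost nothing follows
the branches preferred by the initial vector, and these are independent.

\begin{theorem}[Fragmentation of the remainder]\label{thm:fragment}
For every law of cuts and every $x\in K$,
\[
 \phi_n(x):=\E\sum_{|a|=n}\|W_ax\|^4\longrightarrow0 .
\]
In particular $\E\max_{|a|=n}\|W_ax\|\to0$.
\end{theorem}
\begin{proof}
Fix a unit $x\in K$. Let $R_k=P_k$ if $\|P_kx\|^2\ge1/2$ and
$R_k=I-P_k$ otherwise, and use the notation of Lemma~\ref{lem:iid}. A
vector in $\ker(I-M)$ is almost surely fixed by $R_1$, so it lies in $B$.
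Hence $M^nx\to0$. Let $N\ge1$ be the least integer with
$\|x-M^Nx\|>1/8$, and put
\[
 v=M^{N-1}x,\qquad V=\sum_{k\le N}\|(I-R_k)v\|^2 .
\]
Then $\|x-v\|\le1/8$, and \eqref{eq:loss} gives
$1-\E\|z_N\|^2>1/128$. Also
$\E V=N\langle(I-M)M^{2N-2}x,x\rangle\le1$, because
$N(1-t)t^{2N-2}\le(1-t)(1+t+\cdots+t^{N-1})\le1$ on $[0,1]$.

Set $\varepsilon=2^{-17}$, and let $G$ be the event that some word of
length $N$ has $\|W_ax\|^2\ge1-\varepsilon$. Suppose that $G$ occurs and
that $\varepsilon V\le1/256$. Take such a word, with branches $A_k$ and
successive vectors $y_0=x$, $y_k=A_ky_{k-1}$. By Pythagoras,
$\sum_{k\le N}\|y_{k-1}-y_k\|^2\le\varepsilon$. We claim that $A_k=R_k$
and $\|x-y_k\|\le1/2$ for $1\le k\le N$. Assume this for the earlier
indices. Then
\[
 \|(I-A_k)x\|\le\|y_{k-1}-y_k\|+\|x-y_{k-1}\|
 \le\sqrt\varepsilon+\tfrac12<2^{-1/2},
\]
so $A_k=R_k$. For $j\le k$ the increment $y_{j-1}-y_j$ now lies in the
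range of $I-R_j$. Therefore
\[
 \langle x-y_k,v\rangle
 =\sum_{j\le k}\langle y_{j-1}-y_j,(I-R_j)v\rangle
 \le\sqrt{\varepsilon V}\le\tfrac1{16}.
\]
For $d=\|x-y_k\|$, the bounds $\|y_k\|\le1$ and $\|x-v\|\le1/8$ give
$d^2\le2\langle x-y_k,x\rangle\le1/8+d/4$. Thus $d\le1/2$, which proves
the claim.

On this event $z_N=y_N$ and $1-\|z_N\|^2\le\varepsilon$. Markov's
inequality for $V$ yields
\[
 \tfrac1{128}<1-\E\|z_N\|^2\le\varepsilon+\Prob(G^c)+256\varepsilon ,
\]
so $\Prob(G^c)>2^{-8}$. By \eqref{eq:words},
$\phi_N(x)\le\E\max_a\|W_ax\|^2\le\theta$ with $\theta=1-2^{-25}$.
The time $N$ depends on $x$, but $\theta$ does not.

The sequence $\phi_n$ decreases, so its limit satisfies
$\phi(y)\le\theta\|y\|^4$ throughout $K$. Let $k\to\infty$ in
$\phi_{n+k}(x)=\E\sum_{|a|=n}\phi_k(W_ax)$. Dominated convergence gives
$\phi(x)\le\theta\phi_n(x)$ for every $n$. Hence
$\phi(x)\le\theta\phi(x)$ and $\phi(x)=0$.
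\end{proof}

\section{Repair without a distance bound}
Under \eqref{eq:distance}, the proof of \cite[Theorem~3.6]{Zhao} shows
that a bounded symmetric form fixed by $S$ is fixed by $D$.
Fragmentation gives this Liouville property for all cut laws.

\begin{theorem}[Averaging finds the correction]\label{thm:liouville}
Let $\xi$ be arbitrary, and let $u$ be a bounded $r$-linear form with
$r\ge3$.
\begin{enumerate}
\item On every tuple of vectors, $S^nu\to Du$. In particular $Su=u$
implies $u=Du$.
\item Suppose that $b=(I-S)u$ is a Hilbert tensor, and let $\nu$ be its
spectral measure for $S$. Then, with the value $+\infty$ allowed,
\[
 \|(I-D)u\|_2^2=\int_{[0,1]}(1-t)^{-2}\,d\nu(t).
\]
\item If $\E\|L_Pu\|_2^2<\infty$, then the forms $w_n=u-S^nu$ are Hilbert
tensors and $\E\|L_P(u-w_n)\|_2^2\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The forms $S^nu-Du$ are uniformly bounded. For (i) it therefore suffices
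to take unit vectors $x_1,\ldots,x_r$, each in $K$ or in a profile space.
If all lie in one $H_\chi$, then $S^nu$ and $Du$ both take the value
$u(x_1,\ldots,x_r)$. In the other cases $Du$ vanishes on the tuple.
Suppose $x_i\in H_\chi$ and $x_j\perp H_\chi$. Only the word that follows
$\chi$ contributes to \eqref{eq:words}. Its contribution tends to zero
by Lemma~\ref{lem:iid}, applied to the projections $P_\chi$ and the
vector $x_j$. If all the vectors lie in $K$, Cauchy--Schwarz in the
second and third slots gives
$|S^nu(x_1,\ldots,x_r)|\le\|u\|\,\E\max_a\|W_ax_1\|$.
Theorem~\ref{thm:fragment} applies.

In (ii), $w_n=u-S^nu=\sum_{k<n}S^kb$. The squared Hilbert norms of these
tensors increase to the stated integral. If it is finite, they converge
in Hilbert norm, and their limit is $(I-D)u$ by (i). Conversely, if
$w=(I-D)u$ is a Hilbert tensor, then $w_n=(I-S^n)w$ has norm at most
$\|w\|_2$.

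For (iii) define the contraction
$\partial:H^{\otimes r}\to L^2(\xi;H^{\otimes r})$ by
$\partial w=(L_Pw)_P$, so that $\partial^*\partial=I-S$. The field
$f=(L_Pu)_P$ has continuous coefficients and belongs to this $L^2$ space.
Moreover $\partial^*f=\E L_Pu=b$. Thus each $w_n$ is a Hilbert tensor and
\[
 (L_PS^nu)_P=f-\partial w_n=(I-\partial\partial^*)^nf .
\]
The right side converges in $L^2$ by the spectral theorem. By (i), the
left side tends on each tuple to $L_PDu=0$. The limit is therefore zero.
\end{proof}

The restriction on the degree is necessary. The scalar product is fixed
by $S$ even when there are no profiles, and the harmonic operator of
\cite[Proposition~7.7]{Zhao} violates (iii) in degree two.

\section{The optimal repair constant}
\subsection{Cutting a form near its maximum}
Bounding the two branches of a cubic separately wastes the fact that they
add up to the original vector. At a maximum of a cubic form on the
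sphere, its second derivatives obey an inequality familiar from
submanifold geometry \cite{Ejiri}. We need a version for three different
vectors at which the maximum is only approached.

\begin{lemma}[Second variation across a cut]\label{lem:variation}
Let $u$ be trilinear with $\|u\|\le1$, and let $x_1,x_2,x_3$ be unit
vectors with $u(x_1,x_2,x_3)=1-\epsilon$. For any orthogonal projection
$P$, with $p_i=\|Px_i\|^2$ and $q_i=1-p_i$,
\[
 (u\circ P+u\circ Q)(x_1,x_2,x_3)
 \le1-\tfrac12\sum_{i=1}^3p_iq_i+4\sqrt\epsilon .
\]
\end{lemma}
\begin{proof}
Write $Px_i=p_ix_i+y_i$ and $Qx_i=q_ix_i-y_i$. Then $y_i\perp x_i$ and
$\|y_i\|^2=p_iq_i\le1/4$. Put $\sigma=\sum_ip_iq_i\le3/4$ and expand the
left side. The two terms containing all three $y_i$ cancel. The terms
containing none add up to at most
\[
 p_1p_2p_3+q_1q_2q_3\le\tfrac13\sum_i(p_i^3+q_i^3)=1-\sigma .
\]
The functional $u(\cdot,x_2,x_3)$ has norm at most one and value
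$1-\epsilon$ at $x_1$. Hence
$|u(y_1,x_2,x_3)|\le\frac12\sqrt{2\epsilon}$. Its coefficient
$p_2p_3-q_2q_3$ has modulus at most one. The terms containing one $y_i$
thus contribute at most $\frac32\sqrt{2\epsilon}$.

Since $p_i+q_i=1$, the remaining terms add up to
\[
 \Lambda=u(x_1,y_2,y_3)+u(y_1,x_2,y_3)+u(y_1,y_2,x_3).
\]
Average the values of $u$ on the triples $(x_i+ty_i)_i$ and
$(x_i-ty_i)_i$. This gives
\[
 1-\epsilon+t^2\Lambda\le\prod_i(1+t^2\|y_i\|^2)^{1/2}
 \le(1+t^2\sigma/3)^{3/2}\le1+t^2\sigma/2+t^4\sigma^2/24 .
\]
Take $t^2=\sqrt\epsilon$, or let $t\to0$ if $\epsilon=0$. Then
$\Lambda\le\sigma/2+\frac32\sqrt\epsilon$. Adding the three estimates
proves the lemma.
\end{proof}

With infima over unit vectors, and $\inf\varnothing=+\infty$, put
\begin{gather*}
 \delta=\inf_\chi\inf_{y\perp H_\chi}\E\|(I-P_\chi)y\|^2,\qquad
 \eta=\inf_{x\in K}\E[p_xq_x],\\
 e_3=\tfrac32\eta,\qquad
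 e_r=\inf_{x\in K}\E[1-p_x^{r/2}-q_x^{r/2}]\quad(r\ge4).
\end{gather*}
The sector decomposition in the next proof, and the passage from the
supremum norm to the Hilbert spectrum, follow \cite[Theorem~3.5]{Zhao}.
That theorem gives the bound for symmetric tensors when $r\ge4$. In
degree three we estimate $I+hS$ for small $h$ instead of $S$, so that
only near-maxima of the form matter.

\begin{proposition}[A gap from single vectors]\label{prop:gap}
Let $r\ge3$ and suppose $\gamma=\min\{\delta,e_r\}>0$. Every bounded
$r$-linear form satisfies
$\gamma\|(I-D)u\|_2^2\le\E\|L_Pu\|_2^2$.
\end{proposition}
\begin{proof}
We first show that $S\le1-\gamma$ on $\ker D\subset H^{\otimes r}$. The
tensor power is the orthogonal sum of the reducing sectors
$V_1\otimes\cdots\otimes V_r$, where each $V_i$ is $K$ or a profile
space. The sectors $H_\chi^{\otimes r}$ span $\ran D$. If $V_i=H_\chi$
and $V_j\perp H_\chi$, then $P^{\otimes r}+Q^{\otimes r}$ equals
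$P_\chi^{\otimes r}$ on the sector. This projection is dominated by
$P_\chi$ acting in slot $j$ alone, so $S\le1-\delta$ there.

It remains to treat $K^{\otimes r}$ when $K\ne0$. For a form $u$ on $K$
with $\|u\|\le1$ and for $h>0$, we claim that
\begin{equation}\label{eq:lognorm}
 \|u+hSu\|\le1+h(1-e_r)+4h^2 .
\end{equation}
For $r\ge4$, the arithmetic--geometric mean inequality gives on unit
vectors
\[
 |Su(x_1,\ldots,x_r)|
 \le\E\Big[\prod_ip_{x_i}^{1/2}+\prod_iq_{x_i}^{1/2}\Big]
 \le\frac1r\sum_i\E\big[p_{x_i}^{r/2}+q_{x_i}^{r/2}\big]\le1-e_r .
\]
For $r=3$, take a unit triple on which $u$ has value $1-\epsilon$. By
Lemma~\ref{lem:variation}, the value of $u+hSu$ there is at most
$1-\epsilon+h(1-e_3)+4h\sqrt\epsilon$. Since
$4h\sqrt\epsilon-\epsilon\le4h^2$, this proves \eqref{eq:lognorm}.

An elementary tensor $v$ of unit vectors in $K$ is a form of norm one.
Iterating \eqref{eq:lognorm} and evaluating on the factors of $v$ gives
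$\langle(I+hS)^nv,v\rangle\le(1+h(1-e_r)+4h^2)^n$ for all $n$. The
spectral measure of $v$ for the positive operator $S$ is therefore
carried by $[0,1-e_r+4h]$. Let $h\downarrow0$. Such tensors span a dense
subspace, so $S\le1-e_r$ on $K^{\otimes r}$.

Now let $u$ be bounded with $\E\|L_Pu\|_2^2<\infty$. Then $b=\E L_Pu$ is
a Hilbert tensor with $Db=0$, and its spectral measure is carried by
$[0,1-\gamma]$. By Theorem~\ref{thm:liouville}(ii), $w=(I-D)u$ is a
Hilbert tensor. Since $Dw=0$ and $L_Pw=L_Pu$, the gap applied to $w$
gives the estimate.
\end{proof}

\subsection{Pure powers and a cycle of paired spaces}
The extremal tensor below is a cycle of maximally entangled pairs. Its
cut statistics realize the product case of equality in Finner's
inequality \cite{Finner}; for that inequality in quantum networks see
\cite{Renou}. Random rotations of the pairs hide these correlations from
every single vector.

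\begin{theorem}[Pure powers determine the gap within a factor two]
\label{thm:optimal}
For every law of cuts and every $r\ge3$,
\[
 \tfrac12g_r\le1-c_r\le g_r .
\]
If $g_r>0$, every bounded $r$-linear form, symmetric or not, satisfies
\[
 \tfrac12g_r\,\|(I-D)u\|_2^2\le\E\|L_Pu\|_2^2 .
\]
In each degree both constants are optimal. The factor $1/2$ is optimal
already on finite-dimensional spaces without profiles. In particular,
when $K=H$ one has $1-c_3\ge\frac32\eta$, with best constant $3/2$.
\end{theorem}
\begin{proof}
The upper bound follows by testing on $(I-D)x^{\otimes r}$. By
Proposition~\ref{prop:gap}, the lower bound and the repair estimate
follow from $g_r\le\delta$ and $g_r\le2e_r$.

For unit vectors $e\in H_\chi$ and $y\perp H_\chi$ take
\begin{equation}\label{eq:near}
 x=\sqrt{1-h}\,e+\sqrt h\,y,\qquad 0<h<1/2 .
\end{equation}
Then $\|P_\chi x\|^2=1-h\|(I-P_\chi)y\|^2$. In the quotient defining
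$g_r$ the numerator is at most $rh\,\E\|(I-P_\chi)y\|^2$, and the
denominator is at least $1-(1-h)^r-h^r$. Letting $h\downarrow0$ gives
$g_r\le\delta$. For $x\in K$ the denominator is one. The identity
$1-p^3-q^3=3pq$ gives $g_3\le3\eta=2e_3$, with equality when $K=H$. For
$r\ge4$,
\begin{align*}
 2(1-p^{r/2}-q^{r/2})-(1-p^r-q^r)
 &=(1-p^{r/2})^2+(1-q^{r/2})^2-1\\
 &\ge(1-p^2)^2+(1-q^2)^2-1=2p^2q^2 .
\end{align*}
Hence $g_r\le2e_r$. A single coordinate cut of the plane has
$1-c_r=g_r=1$, so the upper constant is attained.

For the lower constant fix a rational $s\in(0,1)$, and let $n\to\infty$
with $sn$ an integer. Take copies $F_j$ of $\R^n$ indexed by
$j\in\mathbb Z/r\mathbb Z$, and independent uniformly distributed
projections $\Pi_j$ of rank $sn$ on $F_j$. Put
\begin{equation}\label{eq:cycle}
 H=\bigoplus_jF_j\otimes F_{j+1},\qquad
 P=\bigoplus_j\Pi_j\otimes\Pi_{j+1}.
\end{equation}
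For a unit $f\in F_j$ the beta variable $\|\Pi_jf\|^2$ has mean $s$ and
variance $2s(1-s)/(n+2)\le1/n$. Diagonalization and Minkowski's
inequality give $\|\tr((\Pi_j-s)A)\|_{L^2}\le n^{-1/2}\tr A$ for every
$A\ge0$. Now
\[
 \Pi_j\otimes\Pi_{j+1}-s^2
 =(\Pi_j-s)\otimes\Pi_{j+1}+sI\otimes(\Pi_{j+1}-s).
\]
On a vector $x_j\in F_j\otimes F_{j+1}$, the quadratic form of each
summand is a trace of the preceding type, with $A$ a partial trace and
$\tr A\le\|x_j\|^2$. For the first summand we condition on $\Pi_{j+1}$.
Summing over $j$ yields
\begin{equation}\label{eq:concentration}
 \|p_x-s^2\|_{L^2}\le2n^{-1/2}\qquad\text{for every unit }x\in H .
\end{equation}
Thus there are no profiles for large $n$, and
$g_r\to1-s^{2r}-(1-s^2)^r$.

With orthonormal bases $(f_i)$ of the spaces $F_j$, consider the unit
tensor
\[
 w=n^{-r/2}\sum_{i_1,\ldots,i_r}
 (f_{i_1}\otimes f_{i_2})\otimes(f_{i_2}\otimes f_{i_3})
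 \otimes\cdots\otimes(f_{i_r}\otimes f_{i_1}),
\]
whose $j$th slot lies in $F_j\otimes F_{j+1}$. It does not depend on the
bases, since $\sum_if_i\otimes f_i$ does not. For a given cut, choose
bases that diagonalize the $\Pi_j$, and call $i_j$ marked if
$f_{i_j}\in\ran\Pi_j$. Slot $j$ of a term lies in $\ran P$ when both its
indices are marked, and in $\ker P$ otherwise. Hence $\|L_Pw\|_2^2$ is
the proportion of index tuples for which some but not all adjacent
pairs are marked. It follows that
\begin{equation}\label{eq:count}
 \|L_Pw\|_2^2\le1-s^r,\qquad
 \|L_Pw\|_2^2=3s^2(1-s)\quad\text{if }r=3 .
\end{equation}
The $r!$ permutations of $w$ lie in mutually orthogonal subspaces that
reduce $L_P$. Their normalized sum is a symmetric unit tensor with the
same defect norm. Therefore
\[
 \limsup_{n\to\infty}\frac{1-c_r}{g_r}
 \le\frac{1-s^r}{1-s^{2r}-(1-s^2)^r},
\]
and the right side tends to $1/2$ as $s\uparrow1$.
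\end{proof}

\subsection{The constant of the distance bound}
Put $\theta_3=4/3$ and $\theta_r=1$ for $r\ge4$.

\begin{corollary}[Repair from most of the cuts]\label{cor:distance}
Suppose \eqref{eq:distance} holds with constant $C$, and let
$\mathcal N$ be a Borel set of cuts with $\xi(\mathcal N)<1/C$. Every
bounded $r$-linear form, $r\ge3$, satisfies
\[
 \|(I-D)u\|_2^2\le\frac{\theta_rC}{1-C\xi(\mathcal N)}\,
 \E\big[\mathbf1_{\{P\notin\mathcal N\}}\|L_Pu\|_2^2\big].
\]
In particular $(I-D)u$ is a Hilbert tensor whenever
$\Prob(\|L_Pu\|_2<\infty)>1-1/C$. This threshold is optimal, and so is
$\theta_r$ for $r\ge4$. The factor $\theta_3$ cannot be lowered below
$(2+\sqrt2)/3$.
\end{corollary}
\begin{proof}
The vector \eqref{eq:near} has $\dist(x,B)^2=h$ and
$\dist(x,B_P)^2\le h\|(I-P_\chi)y\|^2$. Thus $\delta\ge1/C$. A unit
$x\in K$ has $\dist(x,B)=1$ and
\[
 \dist(x,B_P)^2=\min(p_x,q_x)\le2p_xq_x=1-p_x^2-q_x^2 .
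\]
Hence $e_r\ge1/(\theta_rC)$. Proposition~\ref{prop:gap} proves the
estimate for $\mathcal N=\varnothing$.

In general $\dist(x,B_P)\le\dist(x,B)$, so $C\ge1$ and
\[
 \E\big[\mathbf1_{\{P\notin\mathcal N\}}\dist(x,B_P)^2\big]
 \ge\big(1/C-\xi(\mathcal N)\big)\dist(x,B)^2 .
\]
The law of $P$ conditioned on $P\notin\mathcal N$ consequently has the
same set $B$. It has the same profile spaces, since these are the
maximal nonzero subspaces of $B$. It satisfies \eqref{eq:distance} with
constant $C(1-\xi(\mathcal N))/(1-C\xi(\mathcal N))$. Apply the first
case to this law. For the next assertion take
$\mathcal N=\{P:\|L_Pu\|_2>t\}$ with $t$ large.

On $\ell^2\oplus\ell^2$ let $P$ be the first coordinate projection with
probability $1/C$, and the identity otherwise. Then \eqref{eq:distance}
is an equality, and $\|(I-D)u\|_2^2=C\,\E\|L_Pu\|_2^2$ for all Hilbert
tensors. Take a unit vector $e$ in the first summand and an orthonormal
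basis $(f_k)$ of the second. The bounded form
$u=\sum_ke\otimes f_k^{\otimes(r-1)}$ has zero defect with probability
$1-1/C$, yet $(I-D)u=u$ is not a Hilbert tensor.

Finally use \eqref{eq:cycle} with $r=3$. Let $n\to\infty$ and then
$s\to2^{-1/2}$. By \eqref{eq:concentration} the best constant $C$ tends
to two. By \eqref{eq:count} any admissible factor is at least
$1/(3-3/\sqrt2)=(2+\sqrt2)/3$.
\end{proof}

In degree three, $\langle Sw,w\rangle$ is the probability that three
parties in the state $w$ agree when they measure the same cut. This is
the quantity studied in monogamy-of-entanglement games \cite{TFKW}. When
$K=H$ and $\eta\to1/4$, our bound on $c_3$ tends to $5/8$. Botteron et
al.\ reached this number for anticommuting observables \cite{BBCNPR}.
Smaller bounds, down to $1/2$, are known when the observables anticommute
or are orthogonal Pauli strings \cite{BDF,ARS}. No relation among the
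cuts is available here, and \eqref{eq:cycle} gives agreement tending to
$(3\sqrt2-2)/4>0.56$. The corresponding pair correlation $\sqrt2-1$ is
the extremal value for unbiased outputs in the triangle network
\cite{Gisin}. We do not know whether it is extremal among all tensors.

\section{Fixed laws without uniform cutting}
For a Borel probability $\mu$ on $H$, let $T\mu$ be the law of
$PX_1+QX_2$, where $X_1,X_2$ have law $\mu$ and $P,X_1,X_2$ are
independent. Finite-dimensional maps of this type were studied by
Bassetti and Matthes \cite{BM}. Place independent cuts at the vertices
of a binary tree. For a leaf $a$ at depth $n$, let $V_a$ be the product
of the branches along its path, with the root on the left. If the $X_a$
are independent of law $\mu$ and independent of the tree, then
$\sum_aV_aX_a$ has law $T^n\mu$. Induction gives
$\sum_aV_a=\sum_aV_aV_a^*=I$. For each $a$, the operator $V_a^*$ has the
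law of $W_a$, and $V_a$ has the law belonging to the reversed word. Thus
\begin{equation}\label{eq:tree}
 \E\sum_a\|V_ay\|^4=\E\sum_a\|V_a^*y\|^4=\phi_n(y).
\end{equation}

\subsection{Infinite energy on the remainder}
Zhao's radial argument for a second moment needs $\eta>0$
\cite[Theorem~3.2]{Zhao}. We instead show that infinite energy escapes
under iteration, as Carlen, Gabetta and Regazzini did for the scalar Kac
equation \cite{CGR}. The variance recursion in the proof is adapted from
\cite[Theorem~3.20]{Zhao}.

\begin{theorem}[Escape of infinite energy]\label{thm:escape}
If $\int\|E_Kx\|^2\,d\mu(x)=\infty$, then for every $t>0$,
\[
 \liminf_{n\to\infty}T^n\mu\{x:\|E_Kx\|>t\}\ge1/112 .
\]
\end{theorem}
\begin{proof}
Projection onto $K$ commutes with $T$, so assume $H=K$. Let $Y$ be the
difference of two independent vectors of law $\mu$. By Fubini's theorem,
$\E\|Y\|^2=\infty$. Choose $\rho$ so large that
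$\widetilde Y=Y\mathbf1_{\{\|Y\|\le\rho\}}$ has
$m=\E\|\widetilde Y\|^2\ge8t^2$. Let $A$ be its covariance. With
independent copies at the leaves, put
\[
 Z_n=\sum_aV_a\widetilde Y_a,\qquad
 \Sigma_n=\sum_aV_aAV_a^*,\qquad A_n=\E\Sigma_n .
\]
Then $A_{n+1}=\E[PA_nP+QA_nQ]$ and $\E\|Z_n\|^2=\tr A_n=m$.

We claim that
$\operatorname{Var}\tr(G\Sigma_n)\le m\tr(A_nG^2)$ for every bounded
self-adjoint $G$. At $n=0$ the variance is zero. In general
$\Sigma_{n+1}=P\Sigma'P+Q\Sigma''Q$, where $\Sigma',\Sigma''$ are
independent copies of $\Sigma_n$, independent of $P$. By induction, the
variance of $\tr(G\Sigma_{n+1})$ given $P$ is at most
$m\tr(A_n[(PGP)^2+(QGQ)^2])$. Its mean given $P$ is $\tr(A_n(G-J))$,
where $J=PGQ+QGP$. The variance of this mean is at most
$\E(\tr A_nJ)^2\le m\,\E\tr(A_nJ^2)$. Add the two bounds and use
$(PGP)^2+(QGQ)^2+J^2=PG^2P+QG^2Q$. This proves the claim. Taking $G=I$
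gives $\E(\tr\Sigma_n)^2\le2m^2$.

Independent symmetric vectors $\zeta_a$ satisfy
$\E\|\sum\zeta_a\|^4\le\sum\E\|\zeta_a\|^4+3(\sum\E\|\zeta_a\|^2)^2$, by
expansion of the fourth power. Apply this conditionally on the tree and
use \eqref{eq:tree} to get
\[
 \E\|Z_n\|^4\le\E\phi_n(\widetilde Y)+6m^2 .
\]
By Theorem~\ref{thm:fragment} and bounded convergence, the right side is
at most $7m^2$ for large $n$. The Paley--Zygmund inequality then gives
$\Prob(\|Z_n\|>2t)\ge\Prob(\|Z_n\|^2>m/2)\ge1/28$.

By symmetry, $2\widetilde Y-Y$ has the law of $Y$. In
\[
 2Z_n=\sum_aV_aY_a+\sum_aV_a(2\widetilde Y_a-Y_a),
\]
each sum is therefore distributed as a difference of two vectors of law
$T^n\mu$. A union bound gives
$\Prob(\|Z_n\|>2t)\le4\,T^n\mu\{x:\|x\|>t\}$.
\end{proof}

\subsection{The product decomposition}
Once the second moment is known, Fourier arguments can be followed
through the tree as in \cite[Theorem~3.9 and Corollary~3.10]{Zhao}.
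Fragmentation makes this step direct.

\begin{theorem}[All fixed laws on a Hilbert space]\label{thm:fixed}
Let $\xi$ be any law of cuts on a separable real Hilbert space, and let
$X$ have any Borel law $\mu$. The following are equivalent.
\begin{enumerate}
\item $T\mu=\mu$.
\item $PX$ and $QX$ are independent for every cut $P$.
\item The vectors $E_\chi X$ and $E_KX$ are mutually independent, and
$E_KX$ is Gaussian with a covariance that commutes with every cut.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (iii) the characteristic function satisfies
$\widehat\mu(h)=\widehat\mu(Ph)\widehat\mu(Qh)$ for every cut. This is
(ii), which implies (i).

Assume (i). By Theorem~\ref{thm:escape}, $E_KX$ has a finite second
moment. Let $b$ be its mean and $A$ its trace-class covariance. Then
$A=\E[PAP+QAQ]$. Pairing with $A$ in the Hilbert--Schmidt inner product
gives $\E\|PAQ\|_2^2=0$. By strong continuity, $A$ commutes with every
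cut. Iteration of (i) gives
\begin{equation}\label{eq:fourier}
 \widehat\mu(h)=\E\prod_{|a|=n}\widehat\mu(V_a^*h)\qquad(h\in H).
\end{equation}

For $k\in K$ put $k_a=V_a^*k$. On every tree,
\[
 \sum_ak_a=k,\qquad\sum_a\|k_a\|^2=\|k\|^2,\qquad
 \sum_a\langle Ak_a,k_a\rangle=\langle Ak,k\rangle .
\]
By \eqref{eq:tree} and Theorem~\ref{thm:fragment},
$\max_a\|k_a\|\to0$ in probability. The second moment gives
$\log\widehat\mu(y)=i\langle b,y\rangle-\frac12\langle Ay,y\rangle
+o(\|y\|^2)$ as $\|y\|\to0$ in $K$. Hence
\[
 \prod_a\widehat\mu(k_a)\longrightarrow
 \Gamma(k):=\exp\big(i\langle b,k\rangle-\tfrac12\langle Ak,k\rangle\big)
 \quad\text{in probability}.
\]

Now let $h=k+\sum_{\chi\in F}h_\chi$, with $F$ finite and
$h_\chi\in H_\chi$. Each $h_\chi$ passes unchanged to a single leaf
$a(\chi)$. Two distinct profiles differ on a nonempty relatively open set
of cuts, which has positive probability. The leaves $a(\chi)$ are
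therefore distinct with probability tending to one. On that event the
product in \eqref{eq:fourier} differs from
$\prod_{\chi\in F}\widehat\mu(h_\chi)\prod_a\widehat\mu(k_a)$ by at most
\[
 \sum_{\chi\in F}\big|\widehat\mu(h_\chi+k_{a(\chi)})
 -\widehat\mu(h_\chi)\widehat\mu(k_{a(\chi)})\big| .
\]
This tends to zero in probability by continuity of $\widehat\mu$.
Bounded convergence gives
$\widehat\mu(h)=\Gamma(k)\prod_{\chi\in F}\widehat\mu(h_\chi)$, which is
(iii).
\end{proof}

\begin{corollary}[Cuts without a common eigenvector]\label{cor:ratio}
Suppose $B=\{0\}$. Let $d$ be the least dimension of a nonzero subspace
reducing every cut, with $d=\infty$ allowed. Every fixed law is Gaussian,
and a fixed law other than a point mass exists exactly when $d<\infty$.
Over all fixed laws other than $\delta_0$,
\[
 \max\frac{\E\|X\|^4}{(\E\|X\|^2)^2}=1+\frac2d .
\]
\end{corollary}
\begin{proof}
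By Theorem~\ref{thm:fixed}, the fixed laws are the Gaussians $N(b,A)$
whose trace-class covariance commutes with the cuts. The rest is the
calculation made for $\eta>0$ after \cite[Corollary~3.10]{Zhao}. Each
positive eigenvalue of $A$ has a finite-dimensional reducing eigenspace,
so $\|A\|\le(\tr A)/d$. Thus
$\operatorname{Var}\|X\|^2=2\tr A^2+4\langle Ab,b\rangle
\le(2/d)(\tr A+\|b\|^2)^2$. Equality holds for the standard Gaussian on
a reducing subspace of dimension $d<\infty$, and for a nonzero point mass
if $d=\infty$.
\end{proof}

For an example with no uniformly cut reducing subspace, work on
$\ell^2(\mathbb Z)$ with basis $(f_j)$. Let $U_1$ exchange each
$f_{2j}$ with $f_{2j+1}$, and let $U_2$ exchange each $f_{2j-1}$ with
$f_{2j}$. Give equal weight to $(I+U_1)/2$, $(I+U_2)/2$ and the
projection $P_+$ onto the nonnegative coordinates. Since
$P_+U_2(I-P_+)=f_0f_{-1}^*$, the generated algebra contains every matrix
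unit, and the family is irreducible. Normalized indicators of
$\{0,\ldots,N\}$ show that $\eta=0$. By Corollary~\ref{cor:ratio}, its
only fixed laws are point masses.

\end{document}
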